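# Dephasing catastrophe in two dimensions: Exact decay of the Cooperon in a bath of diffusing particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-loop calculation in $4-\epsilon$ dimensions by Liao and Foster suggests that a diffusive bath can fail to give the Cooperon a dephasing rate at nonzero temperature. We treat the problem directly in two dimensions (2D), for a bath of independently diffusing particles. This bath has their noise kernel and contains their Gaussian model as a limit. We prove that, at every density $n$ and every nonzero coupling, the Cooperon decays in time $\eta$ as $\exp[-(4\pi nD_c+o(1))\eta/\ln\eta]$, where $D_c$ is the diffusion constant of the bath. The asymptotic dephasing rate is therefore zero, although the weak localization correction is finite. When dephasing is slow, we find the decay exponent uniformly in time and coupling strength. The effective dephasing time is the sum of the self-consistent Born time and two diffusion-limited times. The rate also vanishes in one dimension, and it is positive above two.

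---

*Introduction.*—In one and two dimensions, interference between time-reversed paths gives a correction to the conductivity that diverges unless the Cooperon is dephased [1]. An isolated system with short-range interactions must supply the noise itself, through diffusive fluctuations of its density. The usual estimate of the resulting rate is the self-consistent Born approximation (SCBA) [2].

Liao and Foster [3] observed that the SCBA is a mean-field treatment of a strongly coupled polymer problem. At one loop in $4-\epsilon$ dimensions they found a fixed point where the rate vanishes at a nonzero temperature. They proposed that this "dephasing catastrophe" could destabilize the ergodic phase, provided that it persists to 2D. Davis and Foster [4] later found that perturbation theory in 1D breaks down at long times.

Both works take the bath to be Gaussian. A bath made of particles can also contain voids, inside which there is no noise. McCulloch and collaborators showed that voids slow the decay of coherences in 1D [5,6]. For a static spin coupled to a 2D charge-conserving random circuit, Jacoby *et al.* [7] recently proved a lower bound of the form $\exp[-O(t/\ln t)]$ on the mean squared coherence. They left its tightness open, and treated a mobile coherence by a variational estimate. The same time dependence is known for survival among mobile traps [8–10].

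These results do not determine the Cooperon. Its two paths move, and they collect opposite phases instead of being absorbed. In particular, a loop that retraces itself is not dephased at all, so the principle that a resting target survives best [9] gives no bound.

In this Letter we obtain matching upper and lower bounds on the Cooperon in a bath of diffusing particles. They show that the catastrophe occurs in 2D, in the sense that the asymptotic rate vanishes, and that it does so at every temperature. They also give the whole crossover from exponential decay to the void-dominated tail, and the weak localization correction up to a vanishing error. No expansion in $\epsilon$ or in the coupling is used.

*The problem.*—We work on $\mathbb Z^d$ with unit spacing. A walk with diffusion constant $D$ has generator $D\Delta$ and transition probability $p^D_s(x)$. Put $t=\eta/2$. The path-integral solution of the Cooperon equation [1,3] is

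$$
C(\eta)=\mathbb E\Big[\Big\langle e^{-i\int_{-t}^{t}[\rho(X_s,s)-\rho(X_{-s},s)]\,ds}\Big\rangle_\rho\,;\;X_t=X_{-t}\Big],
\qquad
\delta\sigma=-\frac{2e^2D}{\pi\hbar}\int_0^\infty C(\eta)\,d\eta .
\tag{1}
$$

Our $C$ is twice the averaged Cooperon of Ref. [3]. We root the loop at $X_0=0$, so that its branches $A_s=X_s$ and $B_s=X_{-s}$, $s\ge0$, are independent walks with diffusion constant $D$. Without the bath, $C$ equals $C_0(\eta)=p^D_\eta(0)$. Following Ref. [4], the asymptotic dephasing rate is $\Gamma_\infty=-\lim_{\eta\to\infty}\eta^{-1}\ln C(\eta)$.

The bath is a stationary Poisson gas of density $n$, whose particles are independent walks with diffusion constant $D_c$. The potential $\rho(x,s)$ is $v>0$ times the number of particles at $x$. Its covariance is $nv^2p^{D_c}_{|s|}(x)$. This is the kernel of Ref. [3] if

$$
nv^2=k_BT\gamma^2/\kappa,\qquad D_c=D/(1-\gamma),
\tag{2}
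$$

where $\gamma$ is the interaction strength and $\kappa$ is the compressibility.

Let $\mathbb M=\sum_y\mathbb E_y$ be the average over one bath trajectory $Y$, summed over its position $y=Y_0$. For a time interval $I\subset[0,t]$, define

$$
\psi_I(Y)=v\int_I(\delta_{Y_s,A_s}-\delta_{Y_s,B_s})\,ds .
$$

One particle contributes the phase $\phi=\psi_{[0,t]}(Y)-\psi_{[0,t]}(\tilde Y)$, where $\tilde Y_s=Y_{-s}$. Given $Y_0$, the walks $Y$ and $\tilde Y$ are independent and identically distributed. The Poisson average therefore gives

$$
C=\mathbb E\big[e^{-nW};A_t=B_t\big],\qquad
W=\mathbb M[1-\cos\phi]=\sum_y\big(1-|u(y)|^2\big),
\tag{3}
$$

with $u(y)=\mathbb E_y\,e^{i\psi_{[0,t]}}$. Every loop has a positive weight, and $C\le C_0$. When $n\to\infty$ at fixed $nv^2$, the action $nW$ tends to $\frac n2\mathbb M[\phi^2]$. This is the lattice version of the polymer action of Ref. [3].

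*Bounds on the polymer.*—Set $d=2$ and $D_+=D+D_c$, and define

$$
g(w)=\frac{\ln w}{4\pi D_+},\qquad
\Phi(w)=\frac{2v^2g(w)}{1+v^2g(w)^2}.
\tag{4}
$$

In Sec. I of the Supplemental Material we show that a typical piece of loop, of long duration $w$, has $\mathbb M[1-\cos\psi]\simeq w\Phi(w)$, uniformly in $v$. At very long times the dominant loops are not typical, and we need bounds that allow for this.

To bound $C$ from above, we convert dephasing into absorption. Fix $\varepsilon>0$. Choose windows $I_j$ of length $w$ centered at $(j+\frac12)(1+\varepsilon)w$, where $-N\le j<N$ and $N=\lfloor t/(1+\varepsilon)w\rfloor$. Let $k_j(y,y')$ be the average phase factor collected during $I_j$ by a bath particle that goes from $y$ to $y'$.

Given the particle's positions at the ends of all windows, the phases from different windows and gaps are independent. Hence

$$
W\ge M\equiv\mathbb M\Big[1-\prod_j|k_j|\Big].
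$$

Take a gas of unit density, and mark a particle crossing $I_j$ with probability $1-|k_j|$. Then $M=\sum_jm_j$, where $m_j$ is the mean number first marked in $I_j$. The absorption strength of a window is

$$
a_j=\sum_{y,y'}p^{D_c}_w(y'-y)\,\big[1-|k_j(y,y')|\big].
\tag{5}
$$

The gap between $I_i$ and $I_j$ has length $s_{j-i}$, where $s_k=(k-1)(1+\varepsilon)w+\varepsilon w$. Marked particles keep diffusing freely, and the heat kernel is largest at the origin. Their density at the start of $I_j$ is thus at most $\sum_{i<j}m_i\,p^{D_c}_{s_{j-i}}(0)$ on every site. It follows that

$$
m_j\ge a_j\Big[1-\sum_{i<j}m_i\,p^{D_c}_{s_{j-i}}(0)\Big].
$$

This step adapts the trapping argument of Bray, Majumdar and Blythe [9]. Suppose that $N_g$ windows have $a_j\ge a>0$. Summing over them gives, for every loop and in every dimension,

$$
W\ge\frac{N_g}{a^{-1}+H},\qquad
H=\sum_{k=1}^{2N}p^{D_c}_{s_k}(0)\le p^{D_c}_{\varepsilon w}(0)+\frac1w\int_{\varepsilon w}^{\eta}p_s^{D_c}(0)\,ds .
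\tag{6}
$$

Section II shows that for $w\ge w_0(\varepsilon)$ we may take $a=(1-\varepsilon)w\Phi(w)$ and $N_g=2(1-\varepsilon)N$, except on a set of paths of probability at most $e^{-N}$. Therefore, for $N\ge1$,

$$
C\le C_0\exp\left[-\frac{2(1-\varepsilon)^2\,nNw}{\Phi(w)^{-1}+c_\varepsilon+(1+\varepsilon)\ln(\eta/w)/4\pi D_c}\right]+e^{-N}.
\tag{7}
$$

The constants $w_0$ and $c_\varepsilon$ do not depend on $n$ or $v$.

To bound $C$ from below, write $t=Nw$ with a new choice of $N$ and $w$. Keep only loops with $A_{jw}=B_{jw}=0$ for all $j\le N$. Their blocks are independent. Average over one block to define

$$
K(y,y')=\mathbb E\,\mathbb E_y\big[e^{i\psi_{[0,w]}};Y_w=y'\big].
$$

Exchanging $A$ and $B$ shows that $K$ is real, and time reversal shows that it is symmetric. Moreover $|K|\le P\equiv e^{wD_c\Delta}$ entry by entry, so the spectrum of $K$ lies in $[-1,1]$. The matrix $Q=P-K$ has nonnegative entries.

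We have $\mathbb Eu=K^N1$ and $1-|u|^2\le2(1-\mathrm{Re}\,u)$. Jensen's inequality then gives

$$
C\ge p^D_w(0)^{2N}e^{-2n\mathcal E_N(1)},\qquad
\mathcal E_N(f)=\langle f,(1-K^N)f\rangle .
\tag{8}
$$

As operators, $0\le1-K^N\le N(1-K)$ and $1-K^N\le2$. By the triangle inequality, every finitely supported real $h$ satisfies

$$
\begin{aligned}
\sqrt{\mathcal E_N(1)}&\le\sqrt{N\mathcal E_1(1-h)}+\sqrt2\,\|h\|,\\
\mathcal E_1(1-h)&\le wD_c\|\nabla h\|^2+\langle1-h,Q(1-h)\rangle .
\end{aligned}
\tag{9}
$$

The constant function is understood as a limit of cutoffs whose gradient norm tends to zero. Such cutoffs exist in 2D, and the forms converge because $P^N-K^N$ has summable entries.

Section III evaluates Eq. (9) for a logarithmic profile $h$. When both $w$ and $\Lambda=\ln[t/(w\ln^2w)]$ tend to infinity, it gives

$$
-\ln C\le\frac{(1+o(1))\,n\eta}{\Phi(w)^{-1}+\Lambda/4\pi D_c}
+O\big(N\ln w+n\Phi(w)Nw^{-9}\big).
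\tag{10}
$$

The denominators in Eqs. (7) and (10) agree to leading order.

*Dephasing time.*—The bounds yield two results, whose proofs are completed in Secs. III and IV. First, for any fixed positive $n,v,D,D_c$, as $\eta\to\infty$,

$$
-\ln C(\eta)=
\begin{cases}
\Theta(\sqrt\eta), & d=1,\\[2pt]
(1+o(1))\,4\pi nD_c\,\eta/\ln\eta, & d=2,\\[2pt]
\Theta(\eta), & d\ge3.
\end{cases}
\tag{11}
$$

Here $\Theta$ denotes upper and lower bounds up to positive constants. Thus $\Gamma_\infty=0$ at every temperature for $d\le2$, while the decay is always exponential for $d\ge3$. The 2D coefficient is independent of $v$ and $D$.

All moments of $C$ are finite, and so is $\delta\sigma$. For $d\le2$, however, $\int e^{z\eta}C\,d\eta$ diverges for every $z>0$. The Fourier transform of $C$ is then smooth but not analytic at zero frequency.

The second result covers all times in 2D. Let $\tau_\phi$ be the large solution of $n\tau_\phi\Phi(\tau_\phi)=1$, and define $\tau(\eta)$ by adding one term:

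$$
\tau_\phi=\frac{2\pi D_+}{nv^2\ln\tau_\phi}+\frac{\ln\tau_\phi}{8\pi nD_+},
\qquad
\tau(\eta)=\tau_\phi+\frac{\ln(1+\eta/\tau_\phi)}{4\pi nD_c}.
\tag{12}
$$

The time $\tau_\phi$ is large whenever $n$ or $nv^2$ is small. *For every $\varepsilon>0$ there is a $\tau_0$, depending only on $\varepsilon$, $D$ and $D_c$, such that*

$$
\left|\ln\frac{C_0(\eta)}{C(\eta)}-\frac{\eta}{\tau(\eta)}\right|
\le\varepsilon\left(1+\frac{\eta}{\tau(\eta)}\right)
\tag{13}
$$

*for all $\eta>0$ and all $n,v$ with $\tau_\phi\ge\tau_0$.* Consequently, as $\tau_\phi\to\infty$,

$$
\delta\sigma=-\frac{e^2}{2\pi^2\hbar}\,\big[\ln(32D\tau_\phi)+o(1)\big].
\tag{14}
$$

The three terms in $\tau(\eta)$ add like the reaction and transport times of chemical kinetics [11].

- The first is the SCBA time. With Eq. (2), it reproduces Eq. (8) of Ref. [3], including the coefficient, with the lattice supplying the cutoff in the logarithm.
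- The second is the time for a bath particle to find either of two freely moving branches.
- The third is the time to refill a void shared by both branches. It involves only $D_c$, because the branches can stay near the center of the void at negligible cost.

The Gaussian limit $n\to\infty$ at fixed small $nv^2$ removes the last two terms. Since Eq. (13) is uniform, the lattice version of the model of Ref. [3] decays at the SCBA rate, to leading order, at all times. It does not lose its dephasing rate at low temperature. The vanishing rate in Eq. (11) comes from the discreteness of the bath: the limits $n\to\infty$ and $\eta\to\infty$ do not commute.

At finite $n$, the SCBA requires $v\ln\tau_\phi\ll4\pi D_+$. Dilution at fixed $v$ always violates this eventually. With the ideal-gas identification $n=\kappa k_BT$ and $v=\gamma/\kappa$, the model has

$$
\frac1{\tau_\phi}\simeq\frac{8\pi\kappa D_+k_BT}{\ln(1/T)}\qquad(T\to0)
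\tag{15}
$$

in place of the SCBA law $T\ln(1/T)$. The $\ln\ln(1/T)$ term in $\delta\sigma$ changes sign.

We have studied the first interference correction at fixed $D$, with a classical bath that does not react to the Cooperon. Because $\delta\sigma$ is finite, the catastrophe found here does not by itself imply many-body localization. We also make no claim about the renormalization group flow near four dimensions. In a weakly disordered degenerate metal the new terms are small wherever weak localization is small, so a dilute, strongly coupled second species is a more natural place to look for them. Extending Eq. (13) to an interacting bath remains open.

---

# SUPPLEMENTAL MATERIAL

## I. Phase collected by a short piece of the loop

We take $d=2$ in Secs. I–III. Constants in $\lesssim$ and $O(\cdot)$ depend only on $D$ and $D_c$. All limits are uniform in $v$ and in the starting points of $A$ and $B$.

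We use standard properties of the lattice walk [12]: the local central limit theorem, Gaussian bounds on moderate deviations, and the fact that $p_s(x)\le p_s(0)$, where $p_s(0)$ decreases and is of order $(1+s)^{-d/2}$.

Put $\mu=\min(v,1/g)$. Equation (4) implies

$$
g\mu^2\le\Phi\le2g\mu^2,\qquad |d\ln\Phi/d\ln g|\le1 .
\tag{S1}
$$

In particular, $\Phi(w')/\Phi(w)\to1$ whenever $\ln w'/\ln w\to1$.

Let $Y$ start at the origin, and define

$$
Z_I=\sum_y\big[1-\cos\psi_I(Y+y)\big],\qquad
\mathbb E_YZ_I=\mathbb M[1-\cos\psi_I].
$$

We have $\psi_I(Y+y)=v[L_A(y)-L_B(y)]$, where $L_A$ and $L_B$ are the local times of $A-Y$ and $B-Y$ during $I$. Each of these is a walk with diffusion constant $D_+$.

Since $2Z_I=\sum_y|1-e^{i\psi_I}|^2$, disjoint intervals obey

$$
\big|\sqrt{Z_{I\cup I'}}-\sqrt{Z_I}\big|\le\sqrt{Z_{I'}} .
\tag{S2}
$$

Also $Z_I\le V_A+V_B$, where $V=\sum_y\min(2,vL(y))^2$ increases with $I$.

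**Moments.** Stop a walk with diffusion constant $D_+$ at an independent exponential time of rate $z$. Its Green function $G(y)$ satisfies $\sum_yG(y)=1/z$ and $G(y)\le G\equiv G(0)=g(1/z)+O(1)$.

The local time $L(y)$ is positive with probability $G(y)/G$. When positive, it is exponentially distributed with mean $G$. Hence

$$
\begin{gathered}
\mathbb E\sum_y[1-\cos vL(y)]=\frac1z\,\frac{v^2G}{1+v^2G^2},\\
\mathbb E\sum_y\min(2,vL(y))\le\frac{\min(2/G,v)}{z},\qquad
\mathbb E\,\#\{y:0<L(y)<b\}\le\frac{b}{zG^2}.
\end{gathered}
\tag{S3}
$$

Let $\mathcal R$ be the number of visited sites. Ordering the first visits to two sites gives $\mathbb E\mathcal R^2\le2/(zG)^2$.

Kac's moment formula writes $\mathbb E[L(y)^2L(y')^2]$ as a sum of 24 products of four Green functions. Each product starts with $G(y)$ or $G(y')$ and contains at least one factor $G(y-y')$. Therefore $\mathbb E(\sum_yL^2)^2\le24G^2/z^2$.

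Since $V\le\min(4\mathcal R,\,v^2\sum_yL^2)$, we obtain $\mathbb EV^2\lesssim[\Phi(1/z)/z]^2$. For $z=1/w$, the exponential time exceeds $w$ with probability $1/e$. By monotonicity, for large $w$ and $|I|\le w$,

$$
\mathbb EZ_I^2\le\mathbb E(V_A+V_B)^2\lesssim[w\Phi(w)]^2,\qquad
\mathbb E\,\mathbb M|1-e^{i\psi_I}|\lesssim w\mu(w).
\tag{S4}
$$

**Law of large numbers.** We claim that

$$
Z_{[0,w]}/w\Phi(w)\to1\quad\text{in probability as }w\to\infty .
\tag{S5}
$$

We use a block decomposition of the kind familiar from the range of a planar walk [13]. Fix a large integer $J$. Cut time at the first $J$ points of an independent Poisson process of rate $z=J/w$, and call the last point $\sigma$.

With probability at least $1-J^{-1/2}$, we have $|\sigma-w|\le wJ^{-1/4}$. On this event, Eqs. (S2) and (S4) bound the mean square of $\sqrt{Z_{[0,w]}}-\sqrt{Z_{[0,\sigma]}}$ by $O(J^{-1/4}w\Phi)$. It thus suffices to treat $Z_{[0,\sigma]}$.

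Label the $2J$ blocks of the two branches by $\alpha$. Put $Z_\alpha=\sum_y[1-\cos vL_\alpha(y)]$ and $f_\alpha=|1-e^{ivL_\alpha}|$. Telescoping the product of phase factors gives

$$
\Big|Z_{[0,\sigma]}-\sum_\alpha Z_\alpha\Big|\le\sum_{\alpha<\beta}\sum_yf_\alpha(y)f_\beta(y).
\tag{S6}
$$

On each branch, the $Z_\alpha$ are independent and identically distributed. By Eq. (S3) and the bound on $\mathbb EV^2$, their total over both branches has mean $(1+o(1))w\Phi$ and variance $O(w^2\Phi^2/J)$.

To bound the right side of Eq. (S6), note that

$$
\mathbb E\Big[\sum_{\alpha<\beta}\sum_yL_\alpha L_\beta\,;\,\sigma\le2w\Big]\lesssim Jw .
\tag{S7}
$$

Indeed, conditioning on $Y$ shows that opposite branches contribute at most $\int_0^{2w}\!\int_0^{2w}p^D_{s+s'}(0)\,ds\,ds'\lesssim w$. On one branch, two times a distance $s$ apart are separated by a cut with probability at most $zs$. Such pairs contribute at most $2w\int_0^{2w}zs\,p_s^{D_+}(0)\,ds\lesssim Jw$.

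If $v\le g^{-2/3}$, use $f_\alpha f_\beta\le v^2L_\alpha L_\beta$ and $v^2\le g^{-1/3}\Phi$. Otherwise $\Phi\ge1/g$, and we use

$$
f_\alpha f_\beta\le4g^{-4/3}L_\alpha L_\beta+4\cdot\mathbf 1\{0<L_\alpha<g^{2/3}\}+4\cdot\mathbf 1\{0<L_\beta<g^{2/3}\}.
$$

In both cases Eqs. (S3) and (S7) bound the mean of the error in Eq. (S6), on the event $\sigma\le2w$, by $c_J\,g^{-1/3}w\Phi$. Letting $w\to\infty$ and then $J\to\infty$ proves Eq. (S5).

**Closed paths.** Start $A$ and $B$ at the origin, and condition on either $A_w=B_w$ or $A_w=B_w=0$. On $[0,(1-\delta)w]$, either law has density $O(\delta^{-2})$ relative to the free law. Both laws are invariant under time reversal, up to a translation.

Applying Eqs. (S2) and (S4) to the two halves shows that $\mathbb EZ^2\lesssim(w\Phi)^2$ still holds. By monotonicity of $V$, the same bound holds for any shorter conditioned loop.

Equation (S5) transfers to $[0,(1-\delta)w]$ through the density bound. By time reversal, the remaining piece has mean $O(\delta w\Phi)$. Letting $\delta\to0$ after $w\to\infty$, and using the second-moment bound, we obtain for both conditioned laws

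$$
\mathbb EZ_{[0,w]}=(1+o(1))\,w\Phi(w).
\tag{S8}
$$

## II. Absorption strength of a window

Shift a window with $j\ge0$ to $[0,w]$, and write $a$ and $k$ for $a_j$ and $k_j$. Put $F=1-e^{i\psi_{[0,w]}}$, and let $F'$ be the same quantity for $[\delta w,(1-\delta)w]$. Let $\Pi$ be conditional expectation given $(Y_0,Y_w)$. Norms in this section are in $L^2(\mathbb M)$.

Since $1-|k|\ge\frac12(1-|k|^2)=\frac12\Pi|F-\Pi F|^2$, we have $2a\ge\|F-\Pi F\|^2$. Restrict to the event $\mathcal N=\{|Y_w-Y_0|\le R\sqrt w\}$. Because $\Pi$ is a contraction,

$$
\sqrt{2a}\ge\|\mathbf 1_{\mathcal N}F\|-\|F-F'\|-\|\mathbf 1_{\mathcal N}\Pi F'\|.
\tag{S9}
$$

The square of the first term is $2\mathbb E_Y[Z_{[0,w]};\mathcal N]$. By Eq. (S5), it is at least $2[1-O(R^{-2})-o(1)]w\Phi$, with probability tending to one over $(A,B)$.

The square of the second term has mean $O(\delta w\Phi)$, by Eqs. (S2) and (S4).

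For the third term, $F'$ does not depend on the first and last portions of the path. Therefore

$$
p_w^{D_c}(y'-y)\,|\Pi F'(y,y')|\le p^{D_c}_{\delta w}(0)^2\,\mathbb M|F'| .
$$

On $\mathcal N$ we have $p_w^{D_c}\ge c_R/w$. Together with $\mathbb M|\Pi F'|\le\mathbb M|F'|$, this gives

$$
\|\mathbf 1_{\mathcal N}\Pi F'\|^2\le c_{R,\delta}\,(\mathbb M|F'|)^2/w .
$$

By Eq. (S4), the right side is of order $w\mu^2\le w\Phi/g$ in probability, which is $o(w\Phi)$.

Choose $R$ large, $\delta$ small, and then $w$ large. For any $\varepsilon,\varepsilon'>0$, Markov's inequality and Eq. (S9) give

$$
\Pr[a<(1-\varepsilon)w\Phi(w)]\le\varepsilon',
\tag{S10}
$$

uniformly in the initial positions of the branches.

By the Markov property, the probability that more than $\varepsilon N$ of the windows $0\le j<N$ fail is at most $2^N(\varepsilon')^{\varepsilon N}$. This is below $e^{-N}$ for small $\varepsilon'$. Time reversal gives $a_{-1-j}=a_j$, so the negative windows need no separate estimate. Inserting $p_s^{D_c}(0)\sim1/4\pi D_cs$ in Eq. (6) now yields Eq. (7).

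## III. Logarithmic profile and choice of time scales

**Proof of Eq. (10).** Put $r=\sqrt w\ln w$, so that $\Lambda=\ln(t/r^2)$. Let $\chi=1$ for $|y|\le r$ and $\chi=0$ for $|y|\ge\sqrt t$. In between, let $\chi=\ln(t/|y|^2)/\Lambda$. Then

$$
\|\nabla\chi\|^2=(1+o(1))\,4\pi/\Lambda,\qquad \|\chi\|^2\lesssim t/\Lambda^2 .
$$

By Eq. (S8), the entries of $Q$ sum to $(1+o(1))w\Phi$.

A bath particle collects a phase only if it meets a branch. An entry of $Q$ with $|y|>r$ or $|y'|>r$ therefore requires an excursion larger than $r/3$ by $A$, $B$ or $Y-Y_0$. This has probability $O(w^{-20})$, also for the pinned walks. By the Cauchy–Schwarz inequality and $\mathbb EZ^2\lesssim(w\Phi)^2$, these entries sum to $O(\Phi w^{-9})$.

Take $h=\theta\chi$, with $b=4\pi D_c/\Lambda$ and $\theta=\Phi/(b+\Phi)$. Then

$$
\mathcal E_1(1-h)\le(1+o(1))\,w\big[\theta^2b+(1-\theta)^2\Phi\big]+O(\Phi w^{-9}).
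$$

The bracket equals $(\Phi^{-1}+b^{-1})^{-1}$. The term $\|h\|^2\lesssim t\theta^2b/\Lambda$ in Eq. (9) is negligible compared with $t$ times this bracket. The prefactor in Eq. (8) costs $O(N\ln w)$. This proves Eq. (10).

**Proof of Eq. (11) in 2D.** In Eq. (7), hold $w=w_0(\varepsilon)$ fixed and let $\eta\to\infty$. The term $e^{-N}$ is exponentially small in $\eta$, and

$$
-\ln C\ge(1-O(\varepsilon))\,4\pi nD_c\,\eta/\ln\eta .
$$

In Eq. (10), take $N=\lfloor t/\ln^3t\rfloor$ and drop $\Phi^{-1}$ from the denominator. Then $\Lambda\sim\ln\eta$ and the error is $o(\eta/\ln\eta)$. The two bounds match as $\varepsilon\to0$.

**Upper bound on $C$ in Eq. (13).** Write $\ell=\ln\tau_\phi$ and $\xi=\eta/\tau_\phi$. All limits below are $\ell\to\infty$, uniformly in $\xi$. Equation (12) gives $n\tau_\phi\gtrsim\ell$, and hence

$$
1\le\tau(\eta)/\tau_\phi\le1+O\big(\ln(1+\xi)/\ell\big).
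\tag{S11}
$$

For $\xi\le1/\ell$, the bound $C\le C_0$ suffices. Otherwise, use Eq. (7) with $w=\tau_\phi e^{-\sqrt\ell}$. Then

$$
\Phi(w)^{-1}=(1+o(1))\,n\tau_\phi,\qquad \ln(\eta/w)\le\ln(1+\xi)+\sqrt\ell .
$$

Both $\sqrt\ell$ and $c_\varepsilon$ are $o(n\tau_\phi)$. The exponent in Eq. (7) therefore has magnitude at least $(1-O(\varepsilon))\eta/\tau(\eta)$.

The term $e^{-N}$ is $o(C_0e^{-\xi})$, because $N\gtrsim\xi e^{\sqrt\ell}$ whereas $\ln(1/C_0)\le\ell+\ln(1+\xi)+O(1)$.

**Lower bound on $C$ in Eq. (13).** Jensen's inequality for the closed loop gives

$$
\ln(C_0/C)\le2n\,\mathbb E[Z_{[0,t]}\mid A_t=B_t].
\tag{S12}
$$

For $\xi\le1$, use the conditioned moment bound of Sec. I with $w=\max(\eta,\sqrt{\tau_\phi})$. By Eq. (S1), $\Phi(w)\le2\Phi(\tau_\phi)$, so

$$
0\le\ln(C_0/C)\lesssim\max(\xi,\tau_\phi^{-1/2}).
\tag{S13}
$$

This settles the range $\xi\le e^{-\sqrt\ell}$.

For $|\ln\xi|\le\sqrt\ell$, Eqs. (S8) and (S12) give $\ln(C_0/C)\le(1+o(1))\xi$. In this range $\tau(\eta)=(1+o(1))\tau_\phi$, by Eq. (S11).

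For $\xi\ge e^{\sqrt\ell}$, abbreviate $\tau=\tau(\eta)$ and use Eq. (10) with $N=\lfloor t/(\tau\ln^2\tau)\rfloor$. Since $\ell\le\ln^2\xi$, Eq. (S11) shows that $\ln(w/\tau_\phi)$ and $\ln\ln w$ are both $O(\ln\ln\xi)$. Thus $\Lambda=(1+o(1))\ln\xi$.

Equation (S1) gives $n\Phi(w)\le\ln w$. The error in Eq. (10) is therefore $O(N\ln w)=O(\eta/\tau\ln\tau)$.

If $\tau\le\ell\tau_\phi$, then $\ln w\sim\ell$, and the denominator in Eq. (10) is $(1+o(1))n\tau$. If $\tau>\ell\tau_\phi$, its second term alone is $(1+o(1))n\tau$. In both cases

$$
\ln(C_0/C)\le-\ln C\le(1+o(1))\,\eta/\tau .
$$

This completes the proof of Eq. (13).

**Proof of Eq. (14).** Consider $\int|C-C_0e^{-\xi}|\,d\eta$. By Eq. (S13), the range $\xi\le\delta$ contributes $O(\delta+\ell\tau_\phi^{-1/2})$.

For $\xi\ge\delta$, we have $C_0\,d\eta\lesssim d\xi/\xi$. Equations (13) and (S11) show that $C/C_0\to e^{-\xi}$, and that

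$$
C/C_0\lesssim\exp\{-c\,\xi/[1+\ln(1+\xi)]\}.
$$

Dominated convergence, followed by $\delta\to0$, shows that the whole integral tends to zero. The square-lattice Green function is

$$
\int_0^\infty C_0\,e^{-\eta/\tau_\phi}d\eta=\frac{\ln(32D\tau_\phi)+o(1)}{4\pi D}.
$$

Substitution in Eq. (1) gives Eq. (14).

## IV. Other dimensions

Here constants may also depend on $n$, $v$ and $d$. Use Eq. (6) with $w=\varepsilon=1$.

Whatever their earlier history, the two branches have probability at least $c>0$ of resting on distinct sites throughout the next window. Consider bath bridges that begin and end at the site of $A$. With positive probability such a bridge does not jump. With positive probability it makes a single excursion, of continuously distributed duration, to a neighboring site not occupied by $B$.

Its phase factor is therefore not constant, and $a_j\ge a>0$, uniformly in the position of $B$. A binomial estimate shows that $N_g\ge c'N$ except with probability $e^{-c''N}$.

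In $d=1$ we have $H=O(\sqrt\eta)$, and for $d\ge3$ we have $H=O(1)$. Equations (3) and (6) give $C\le e^{-c\sqrt\eta}$ and $C\le e^{-c\eta}$, respectively, at large $\eta$.

Conversely, the loop that never jumps has $W=0$ and probability $e^{-2dD\eta}$. This completes the case $d\ge3$.

In $d=1$, keep the closed loops that stay in $|y|\le\eta^{1/4}$. The lowest Dirichlet eigenmode shows that their probability is at least $e^{-O(\sqrt\eta)}$. For these loops, $W$ is at most twice the $\mathbb M$-measure of the bath paths that visit this interval, which is $O(\sqrt\eta)$. This proves the remaining bound in Eq. (11).
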